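\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[linesnumbered,algoruled]{algorithm2e}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}

\newcommand{\II}{\mathcal{I}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\OA}{\mathrm{OPT}_{avg}}
\newcommand{\OPTS}{\mathrm{OPT}^{S}}
\newcommand{\load}{\mathrm{load}}

\title{Online Virtual Machine Allocation with Predictions:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Placing virtual machines on servers so as to minimize the total server usage time is a dynamic bin packing problem. Buchbinder, Fairstein, Mellou, Menache and Naor studied online schedulers that see the lifetime of each request and also receive a prediction of the load. They proved that the average load suffices for an asymptotic ratio approaching $1.691$, or $1$ for uniform sizes. They also proved that the future load vector suffices for a ratio of $8$, or $2$ for uniform sizes.

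We give a short, self-contained proof of their theorem. For the average load, we round departure times and count the active machines at a fixed time. For the load vector, we use a single invariant that holds by construction. The bounds improve slightly; in particular, $8$ becomes $6$. A doubling argument then shows that the average load need not be known at all.
\end{abstract}

\section{Introduction}

A cloud provider receives a stream of requests for Virtual Machines (VMs), and must place each of them at once on a physical machine with enough free capacity. A physical machine is paid for as long as it hosts some VM. The provider therefore wants its machines to be well filled, and it also wants the VMs that share a machine to leave at about the same time.

This is the \emph{dynamic bin packing} problem with the usage time objective. In the \emph{clairvoyant} setting, a request reveals its lifetime when it arrives. Even then, the best deterministic competitive ratio is $\Theta(\sqrt{\log\mu})$, where $\mu$ is the ratio of the longest lifetime to the shortest~\cite{AV}. Buchbinder, Fairstein, Mellou, Menache and Naor~\cite{BFMMN} obtained much better guarantees by also giving the scheduler a prediction of the aggregate demand. The purpose of this paper is to prove their main theorem more simply.

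\subsection{Our Results}

Machines have capacity $1$. In the \emph{uniform size case} every VM has size $1/g$ for an integer $g$, and in the \emph{non-uniform size case} sizes are arbitrary. The \emph{average cost} of a schedule is its total active machine-time divided by the length $T$ of the time horizon, and $\OA$ is the optimal average cost. We write $\Pi_k$ for the asymptotic ratio of the Harmonic algorithm with parameter $k$ for static bin packing. It is at most $2$ and tends to $1.691\ldots$ as $k$ grows~\cite{LL}. Inside $O(\cdot)$, we read $\log\mu$ as $\max\{1,\log\mu\}$.

\begin{thm}\label{thm:main}
For every $k\ge2$ there are deterministic clairvoyant {\bf online} algorithms, which do not know $\mu$, whose {\bf average} cost is bounded by the first two rows of the following table.
\begin{center}
{\small\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
{\rm Prediction} & {\rm Non-uniform size case} & {\rm Uniform size case}\\ \hline
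{\rm Average load} & $\Pi_k\,\OA+O(\sqrt{k\,\OA\log\mu})$ & $\OA+O(\sqrt{\OA\log\mu})$\\
{\rm Future load vector} & $6\,\OA$ & $2\,\OA$\\ \hline
{\rm Average load~\cite{BFMMN}} & $\Pi_k\,\OA+k\cdot O(\sqrt{\OA\log\mu})$ & $\OA+O(\sqrt{\OA\log\mu})$\\
{\rm Future load vector~\cite{BFMMN}} & $8\,\OA$ & $2\,\OA$
\end{tabular}}
\end{center}
\end{thm}

The last two rows are the main theorem of Buchbinder et al.~\cite[Theorem~1.2]{BFMMN}, so Theorem~\ref{thm:main} implies it in full. The factor $\sqrt{k}$ in the first row matches the one in their offline bound~\cite[Theorem~1.1]{BFMMN}. One more paragraph of proof, which Theorem~\ref{thm:main} does not need, gives the following.

\begin{thm}\label{thm:free}
The bounds in the first row of Theorem~\ref{thm:main} are attained by a clairvoyant online algorithm that receives no prediction of the load.
\end{thm}

\subsection{Techniques}

\paragraph{Why round departure times?}
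Requests that leave together form a static bin packing instance. We therefore round each departure time up to a grid whose spacing is proportional to the lifetime, and run Harmonic separately for each rounded value. Every copy of Harmonic wastes at most $k$ machines, so it remains to count the copies in use at a fixed time. A finer grid stretches the requests less but creates more copies, and the average load tells us how to balance the two. To avoid opening a copy for a tiny load, the first few requests of each kind go to a shared pool.

In~\cite{BFMMN}, requests are classified by lifetime alone. That proof transforms bounded space algorithms into non-clairvoyant ones, and bounds the length of the periods in which a class has high load. It also uses classes of varying widths, which are counted separately for small and large average load. None of these steps is needed here.

\paragraph{What should be tracked when the load is known?}
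Buchbinder et al.\ pass each request through a sequence of filters. They bound from below the load that the filters \emph{accept}, by an induction in which each filter works with an overestimate of its input. We track the load that is \emph{passed on}. A request passes filter $i$ only if it fits under the load vector lowered by $i$, so the required bound is the rule of the algorithm itself. One subtraction then replaces the overestimates and the induction, for both uniform and non-uniform sizes.

\subsection{Related Work}

The closest work is~\cite{BFMMN}, and we know of no other proof of its main theorem. For uniform sizes, our Algorithm~\ref{alg:layers} is a restatement of their online covering algorithm; what changes is the analysis. Lemma~\ref{lem:two} is the contrapositive of their lemma on intersecting intervals, and Lemma~\ref{lem:harmonic} is a form of their observation that Harmonic is decomposable. We prove both. Splitting intervals into layers of overlap two goes back to the offline $2$-approximations of Alicherry and Bhatia~\cite{AB} and of Kumar and Rudra~\cite{KR}.

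Ren and Tang~\cite{RT} introduced classification by departure time, with windows of one fixed width. Algorithm~\ref{alg:round} follows the design of the hybrid algorithm of Azar and Vainstein~\cite{AV}. From it we take the types based on dyadic lifetimes, the shared First-Fit pool with thresholds of order $1/\sqrt{j}$, and the idea of extending requests to a common departure time in the analysis. Scaling the thresholds by the average load and packing with Harmonic are ideas of~\cite{BFMMN}. Our addition is to let the load determine the grid of departure times. The doubling trick behind Theorem~\ref{thm:free} is standard.

Later work has studied erroneous lifetime predictions~\cite{LT} and migrations~\cite{MMZ}. Lee and Tang~\cite{LeeTang} give a recent experimental comparison of algorithms for the problem.

\vspace{8pt}
\noindent\textbf{Organization.} Section~\ref{sec:pre} sets up the model and three elementary lemmas. Section~\ref{sec:avg} proves the first row of Theorem~\ref{thm:main}, and then Theorem~\ref{thm:free}. Section~\ref{sec:vector} proves the second row.

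\section{Model and Preliminaries}\label{sec:pre}

A request is an interval $I=[s_I,e_I)$ with size $w_I\in(0,1]$ and length $\ell_I=e_I-s_I\in[1,\mu]$. It is \emph{small} if $w_I\le\frac12$ and \emph{large} otherwise, and it is \emph{active} at the times $t\in I$. Intervals arrive in order of their start times. On arrival, an interval reveals $w_I$ and $e_I$ and is assigned to a machine for good. For a set $S$ of intervals, let $\load_t(S)$ be the total size of its members that are active at $t$. The intervals on a machine must have load at most $1$ at all times. A machine is \emph{active} when one of its intervals is, and the \emph{total cost} is the integral over time of the number of active machines. Discrete time is the special case of integer endpoints.

The \emph{load vector} of an input $\II$ is $v_t=\lceil\load_t(\II)\rceil$. Let $\|v\|_1=\int v_t\,dt$, and let $\|v\|_0$ be the measure of $\{t: v_t>0\}$. As in~\cite{BFMMN}, the intervals of the whole input cover the horizon $[0,T)$, and the \emph{average load} is $v_{avg}=\|v\|_1/T\ge1$. Let $\OPT=T\cdot\OA$ be the optimal total cost. Let $\OPTS(S)$ be the least number of unit bins that hold the sizes in $S$, ignoring time, and let $\OPT_t$ be this number for the intervals active at $t$. Every schedule has at least $\OPT_t$ active machines at time $t$, which gives the following.

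\begin{obs}\label{obs:lb}
$\sum_{I}w_I\ell_I\le\|v\|_1\le\int\OPT_t\,dt\le\OPT$. In particular, $v_{avg}\le\OA$.
\end{obs}

\begin{lemma}\label{lem:two}
If every $I\in S$ contains a time $t_I$ with $\load_{t_I}(S)\le b$, then $\load_t(S)\le2b$ for all $t$.
\end{lemma}

\begin{proof}
Consider the members of $S$ that are active at $t$. Those with $t_I\le t$ all contain the latest of their times $t_I$, so their total size is at most $b$. Those with $t_I>t$ all contain the earliest of theirs, so the same bound holds for them.
\end{proof}

We use two classical packing rules, and prove the lemmas about them in Appendix~\ref{app:static}. \emph{First-Fit} owns machines numbered $1,2,\ldots$ and puts each interval on the first one that has room at its start time. This is feasible, because the load of the intervals already placed can only fall from then on.

\begin{lemma}\label{lem:ff}
Suppose that the input of First-Fit has load at most $P$ at all times. Then:
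\begin{enumerate}
\item Each small interval goes to machine $1$ or to a machine numbered less than $2P$.
\item At most $4P+1$ machines are active at any time.
\item In the uniform size case, only the first $\lceil P\rceil$ machines are used.
\end{enumerate}
\end{lemma}

\emph{Next-Fit} packs a list of sizes by filling one bin at a time, and starts a new bin when the next item does not fit. \emph{Harmonic}~\cite{LL} runs a separate Next-Fit for each of the $k$ size ranges $(\frac12,1],\ldots,(\frac1k,\frac1{k-1}],(0,\frac1k]$. Let $H(L)$ be the number of bins that it uses on a list $L$. Throughout, $c=\Pi_k$ in the non-uniform size case. In the uniform size case Harmonic is optimal, and we take $c=1$ and $k=2$. In both cases $c\le2$.

\begin{lemma}\label{lem:harmonic}
If $L$ is the concatenation of lists $L_1,\ldots,L_h$, then $\sum_{i=1}^hH(L_i)\le c\cdot\OPTS(L)+kh$.
\end{lemma}

\section{Online Algorithm with an Average Load Prediction}\label{sec:avg}

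\subsection{The Rounding Algorithm}

The algorithm has a parameter $a\ge1$, which will be the average load. An interval is in \emph{class} $j\ge1$ if $2^{j-1}\le\ell_I<2^j$. For each class we set
\[
r_j=\sqrt{\frac{a}{kj}},\qquad m_j=\lceil r_j\rceil,\qquad q_j=\frac{k\,r_j}{m_j}.
\]
Here $m_j$ is the fineness of the grid and $q_j$ is the threshold for the pool. They are chosen so that class $j$ adds $O(kr_j)$ to the load of the pool. Only the analysis refers to the number of classes, $n=\lfloor\log_2\mu\rfloor+1$.

\begin{algorithm}[h]
\DontPrintSemicolon
When an interval $I$ of class $j$ arrives, round $e_I$ up to a multiple $d_I$ of $2^j/m_j$. The \emph{type} of $I$ is $(j,d_I)$.\;
\uIf{the intervals of this type seen so far, including $I$, have total size at most $q_j$}{Send $I$ to the \emph{pool}, a single copy of First-Fit shared by all types.}
\Else{Send $I$ to this type's own copy of Harmonic, which ignores departures and uses one machine for each bin.}
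\caption{Rounding Algorithm (parameter $a$)}\label{alg:round}
\end{algorithm}

A type is \emph{live} at time $t$ if one of its intervals is active at $t$. A live type is \emph{heavy} if it has sent an interval to Harmonic by time $t$. Let $S_t=\{I: s_I\le t<d_I\}$. The intervals of a live type share one value of $d_I$, and this value exceeds $t$. Hence
\begin{equation}\label{eq:live}
\text{every interval of a live type that has arrived by time $t$ belongs to $S_t$.}
\end{equation}
The set $S_t$ consists of the active intervals and of those with $e_I\le t<d_I$. Let $x_t$ be the total size of the latter. Let $p_t$ be the number of active pool machines, and $h_t$ the number of heavy types. We call $z_t=p_t+4x_t+kh_t$ the \emph{overhead} at time $t$.

\begin{lemma}\label{lem:point}
At most $c\cdot\OPT_t+2+z_t$ machines are active at time $t$.
\end{lemma}

\begin{proof}
Every active machine outside the pool belongs to a heavy type. By~\eqref{eq:live}, the $h_t$ lists that these types have sent to Harmonic so far are disjoint subsets of $S_t$. By Lemma~\ref{lem:harmonic}, they occupy at most $c\cdot\OPTS(S_t)+kh_t$ machines. Items of total size $x_t$ fit in at most $2x_t+1$ bins, since two bins that are at most half full can be merged. Thus $\OPTS(S_t)\le\OPT_t+2x_t+1$, and the claim follows from $c\le2$.
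\end{proof}

\begin{lemma}\label{lem:overhead}
If the input satisfies $\|v\|_0\le Y$ and $\|v\|_1\le aY$, then $\int z_t\,dt\le36\,Y\sqrt{kan}$.
\end{lemma}

\begin{proof}
Let $\rho=\sum_{j=1}^nr_j$. A type $(j,d)$ that is live at $t$ has $t<d<t+2^j+2^j/m_j$. So class $j$ has at most $m_j+1\le2m_j$ live types at any time. We now bound the three terms of $z_t$.

\emph{The pool.} Each type sends total size at most $q_j$ to the pool. The load of the pool is therefore always at most $\sum_{j\le n}2m_jq_j=2k\rho$, and Lemma~\ref{lem:ff} gives $p_t\le8k\rho+1$.

\emph{The rounding.} An interval of class $j$ has $d_I-e_I\le2\ell_I/m_j$, and $m_j\ge\max\{1,r_n\}$. Hence
\[
\int x_t\,dt=\sum_Iw_I(d_I-e_I)\le\frac{2\|v\|_1}{\max\{1,r_n\}}.
\]

\emph{The heavy types.} If $r_j\ge1$, class $j$ has at most $2m_j\le4r_j$ heavy types. If $r_j<1$, then by~\eqref{eq:live} each heavy type of class $j$ has total size more than $q_j=kr_j\ge kr_n$ inside $S_t$. The total size of $S_t$ is at most $v_t+x_t$, so
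\[
kh_t\le4k\rho+\frac{v_t+x_t}{r_n}.
\]

Both $p_t$ and $h_t$ vanish when $v_t=0$. Adding up,
\[
\int z_t\,dt\le(8k\rho+1)Y+\frac{8\|v\|_1}{r_n}+4k\rho Y+\frac{3\|v\|_1}{r_n}=(12k\rho+1)Y+\frac{11\|v\|_1}{r_n}.
\]
To finish, note that $k\rho\le2\sqrt{kan}$, that $1\le\sqrt{kan}$, and that $\|v\|_1/r_n\le aY/r_n=Y\sqrt{kan}$.
\end{proof}

\begin{thm}\label{thm:avg}
With $a=v_{avg}$, Algorithm~\ref{alg:round} has average cost at most $c\cdot\OA+38\sqrt{kn\,v_{avg}}$.
\end{thm}

\begin{proof}
Integrate Lemma~\ref{lem:point} over $[0,T)$, and apply Observation~\ref{obs:lb} and Lemma~\ref{lem:overhead} with $Y=T$.
\end{proof}

Since $v_{avg}\le\OA$ and $n=O(\log\mu)$, this proves the first row of Theorem~\ref{thm:main}.

\subsection{Removing the Prediction}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
At each arrival, compute $\|v\|_1$ and $\|v\|_0$ for the intervals seen so far, including the new one, and round them up to powers of two $X\ge Y$. A \emph{phase} is a maximal run of arrivals with the same pair $(X,Y)$. Each phase is scheduled by a fresh copy of Algorithm~\ref{alg:round} with $a=X/Y$.

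Regard the types of different phases as different. Then~\eqref{eq:live} still holds, and so does the proof of Lemma~\ref{lem:point}, with $z_t$ equal to the sum of the overheads of the phases. Lemma~\ref{lem:overhead} applies to the intervals of each phase and bounds its integrated overhead by $36\sqrt{knXY}$. The product $XY$ at least doubles from one phase to the next, and it never exceeds $4T^2v_{avg}$. Summing the geometric series, the total cost is at most $c\cdot\OPT+2T+O(T\sqrt{kn\,v_{avg}})$.
\end{proof}

\section{Online Algorithm with a Load Vector Prediction}\label{sec:vector}

Now the algorithm knows $v_t$ for all $t\in I$ when $I$ arrives. This is the case if it sees the load $\mu$ time units ahead, as in~\cite{BFMMN}. It maintains nested sets $R_0\supseteq R_1\supseteq\cdots$, initially empty, and keeps $R_i$ under the load vector lowered by $i$.

\begin{algorithm}[h]
\DontPrintSemicolon
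{\bf Non-uniform sizes only:} give each large interval its own machine, and skip the next steps for it.\;
When $I$ arrives, find the least $i\ge1$ such that $\load_t(R_i)+w_I>v_t-i$ for some $t\in I$.\;
Add $I$ to $R_0,\ldots,R_{i-1}$, and send it to the $i$th copy of First-Fit.\;
\caption{Layering Algorithm}\label{alg:layers}
\end{algorithm}

Such an $i$ exists, because the inequality holds once $i\ge v_t$. From here on, $R_i$ denotes the set at the end of the run. The $i$th copy of First-Fit receives the \emph{layer} $C_i=R_{i-1}\setminus R_i$. For every $i\ge0$,
\begin{equation}\label{eq:inv}
\load_t(R_i)\le v_t-i\qquad\text{whenever an interval of $R_i$ is active at $t$.}
\end{equation}
For $i=0$ this follows from the definition of $v$. For $i\ge1$ it was checked when the last interval containing $t$ joined $R_i$.

\begin{lemma}\label{lem:layer}
At all times, each layer has load at most $2$ in the uniform size case, and at most $3$ in the non-uniform size case.
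\end{lemma}

\begin{proof}
Let $I\in C_i$, and let $t\in I$ be a time that kept $I$ out of $R_i$. Since $R_i$ only grows, $\load_t(R_i)>v_t-i-w_I$. Since $I\in R_{i-1}$, inequality~\eqref{eq:inv} gives $\load_t(R_{i-1})\le v_t-i+1$. Subtracting,
\[
\load_t(C_i)<1+w_I.
\]
In the uniform size case the left side is a multiple of $w_I=1/g$, so it is at most $1$. In the non-uniform size case $I$ is small, so it is at most $\frac32$. Now apply Lemma~\ref{lem:two} to $C_i$.
\end{proof}

\begin{thm}\label{thm:vector}
Algorithm~\ref{alg:layers} has total cost at most $2\|v\|_1\le2\,\OPT$ in the uniform size case, and at most $5\|v\|_1+\OPT\le6\,\OPT$ in the non-uniform size case.
\end{thm}

\begin{proof}
If an interval of $C_i\subseteq R_{i-1}$ is active at $t$, then $v_t>i-1$ by~\eqref{eq:inv}. As $v_t$ is an integer, at most $v_t$ layers have an active interval at $t$. By Lemmas~\ref{lem:layer} and~\ref{lem:ff}, a layer uses at most $2$ machines in the uniform size case and at most $5$ in the non-uniform size case. In the latter case the large intervals add at most $\OPT_t$ active machines, because no two of them fit in one bin. Integrate over $t$ and apply Observation~\ref{obs:lb}.
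\end{proof}

This proves the second row of Theorem~\ref{thm:main}.

\section{Conclusion}

Both guarantees of Buchbinder et al.\ follow from counting the active machines at a fixed time. The count also separates their two predictions. The average load only tunes a parameter, and the scheduler can estimate it as requests arrive. The load vector cannot be dispensed with, since a constant ratio is impossible without a prediction~\cite{AV}. It would be interesting to determine the best ratio achievable when the load vector is known.

\begin{thebibliography}{9}

\bibitem{AB}
M.~Alicherry and R.~Bhatia.
Line system design and a generalized coloring problem.
In \emph{ESA}, 2003.

\bibitem{AV}
Y.~Azar and D.~Vainstein.
Tight bounds for clairvoyant dynamic bin packing.
\emph{ACM Transactions on Parallel Computing} 6(3), 2019. Preliminary version in \emph{SPAA}, 2017.

\bibitem{BFMMN}
N.~Buchbinder, Y.~Fairstein, K.~Mellou, I.~Menache, and J.~Naor.
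Online virtual machine allocation with predictions.
arXiv:2011.06250, 2020. Appeared in \emph{SIGMETRICS}, 2021, as ``Online virtual machine allocation with lifetime and load predictions''. Theorem numbers refer to the arXiv version.

\bibitem{KR}
V.~Kumar and A.~Rudra.
Approximation algorithms for wavelength assignment.
In \emph{FSTTCS}, 2005.

\bibitem{LL}
C.~C. Lee and D.~T. Lee.
A simple on-line bin-packing algorithm.
\emph{Journal of the ACM} 32(3):562--572, 1985.

\bibitem{LeeTang}
Z.~Y. Lee and X.~Tang.
Evaluation of dynamic vector bin packing for virtual machine placement.
arXiv:2602.14704, 2026.

\bibitem{LT}
M.~Liu and X.~Tang.
Dynamic bin packing with predictions.
\emph{Proceedings of the ACM on Measurement and Analysis of Computing Systems} 6(3), 2022.

\bibitem{MMZ}
K.~Mellou, M.~Molinaro, and R.~Zhou.
The power of migrations in dynamic bin packing.
arXiv:2408.13178, 2024.

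\bibitem{RT}
R.~Ren and X.~Tang.
Clairvoyant dynamic bin packing for job scheduling with minimum server usage time.
In \emph{SPAA}, 2016.

\end{thebibliography}

\appendix

\section{First-Fit and Harmonic}\label{app:static}

\begin{proof}[Proof of Lemma~\ref{lem:ff}]
Suppose that $I$ goes to machine $i\ge2$. At time $s_I$, each earlier machine has load more than $1-w_I$. Hence
\[
P>(i-1)(1-w_I)+w_I=1+(i-2)(1-w_I),
\]
and the right side is at least $i/2$ if $I$ is small. This proves (1). At most $2P$ large intervals are active at once, so (2) follows. In the uniform size case the earlier machines are full, so $P>i-1$, which proves (3).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:harmonic}]
Next-Fit cuts its list greedily into consecutive blocks of size at most $1$, so it uses the fewest such blocks possible. Splitting a list in two and packing the parts separately therefore costs Next-Fit at most one more bin, and costs Harmonic at most $k$ more. Let $L^N$ be the list $L$ repeated $N$ times. Splitting it into its $Nh$ pieces, and using the definition of the asymptotic ratio, we get as $N\to\infty$
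\[
N\sum_{i=1}^hH(L_i)\le H(L^N)+kNh\le(c+o(1))\,N\cdot\OPTS(L)+kNh.
\]
Divide by $N$ and take the limit.
\end{proof}

\end{document}
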